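\documentclass[11pt,oneside]{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Kdim}{Kdim}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Abar}{\overline{A}}
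\newcommand{\nmax}{n_{\max}}
\newcommand{\Floor}[1]{\left\lfloor #1\right\rfloor}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Generators of forms of an algebra]{Short proofs of the
First--Reichstein--Williams bounds on the number of generators of an algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
U.~First, Z.~Reichstein and B.~Williams bounded, from above and from below,
the number of generators needed for forms of a finite-dimensional algebra
over finite type rings of Krull dimension $d$. We give short proofs of their
three main theorems, with no loss in the constants. The upper bounds follow
from a dimension count for the support of one module. The lower bounds follow
from Chern class computations on explicit examples. Our arguments also extend
the upper bounds to noetherian rings over an infinite field, and give lower
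bounds in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ with algebraic closure $\kbar$ and a $k$-algebra $A$ of finite
dimension $n$, and put $\Abar=A\otimes_k\kbar$. Rings are commutative,
associative and unital; none of these conditions is imposed on algebras. An
algebra $B$ over a $k$-ring $R$ is an \emph{$R$-form} of $A$ if
$B\otimes_RS\cong A\otimes_kS$ for some faithfully flat $R$-ring $S$.
Projective modules of constant rank (with zero product), finite \'etale
algebras, Azumaya algebras and octonion algebras are the standard examples. We
are interested in $\gen_R(B)$, the least number of elements that generate $B$
as an $R$-algebra.

Extending a theorem of O.~Forster \cite{Forster} on modules, U.~First and
Z.~Reichstein \cite{FR} proved that $\gen_R(B)\le\Kdim R+\gen_k(A)$ when $k$ is
infinite and $R$ is noetherian. Together with B.~Williams \cite{FRW}, they then
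found that the coefficient of the Krull dimension $\Kdim R$ can usually be
lowered. The purpose of this paper is to give simpler proofs of the three main
results of \cite{FRW}. The first of these is \cite[Theorem~1.3]{FRW}.

\begin{theorem}\label{thm.upper}
Let $k$ be infinite, and let $\nmax$ be the largest dimension of a proper
subalgebra of $\Abar$. Every form $B$ of $A$ over a finite type $k$-ring $R$ of
Krull dimension $d$ satisfies
\[
\gen_R(B)\le\Floor{\frac{d}{n-\nmax}}+\nmax+1 .
\]
\end{theorem}

The second says that linear growth in $d$ does occur. Let $G$ be the
automorphism group of $\Abar$, regarded as a reduced linear algebraic group
over $\kbar$. Let $G^\circ$ be its identity component, $H$ the quotient of
$G^\circ$ by its unipotent radical, and $Z(H)$ the centre of $H$.

\begin{theorem}\label{thm.lower}
Suppose that $G$ is not unipotent. Put $\rho=2$ if $\dim Z(H)>0$, and $\rho=4$
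otherwise. For each $d\ge1$, some form $B$ of $A$ over a finite type $k$-ring
$R$ of Krull dimension $d$ satisfies
\[
\gen_R(B)\ge\Floor{\frac{d+2\dim G-\rho}{2n}}+1 .
\]
\end{theorem}

This contains \cite[Theorem~1.4]{FRW}, where $k$ has characteristic $0$ and the
constant $\rho$ is left unspecified when $H$ is trivial. The third result
concerns forms of the matrix algebra $\Mat_s(k)$. It contains
\cite[Theorem~1.5]{FRW}, where part (b) is again proved in characteristic $0$.

\begin{theorem}\label{thm.azumaya}
Let $s\ge2$ and $d\ge0$.
\begin{enumerate}
\item[(a)] If $k$ is infinite, every Azumaya algebra $B$ of degree $s$ over a
finite type $k$-ring $R$ of Krull dimension $d$ satisfies
$\gen_R(B)\le\Floor{\dfrac{d}{s-1}}+2$.
\item[(b)] If $s\ge3$, some Azumaya algebra $B$ of degree $s$ over a finite
type $k$-ring $R$ of Krull dimension $d$ satisfies
$\gen_R(B)\ge\Floor{\dfrac{d}{2(s-1)}}+2$.
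\end{enumerate}
\end{theorem}

In \cite{FRW}, the upper bounds are obtained by translating generating tuples
into equivariant maps out of a torsor, and then proving a versality theorem by
means of Kleiman transversality. The resulting criterion,
\cite[Theorem~6.1]{FRW}, is also the source of the later bounds of O.~Cantor and
First \cite{CF}. We prove it directly, with no groups or torsors, by showing
that general $k$-linear combinations of module generators of $B$ generate $B$
as an algebra. This adapts a classical count for general sections of a vector
bundle, which goes back to J.-P.~Serre; see \cite[Theorem~2]{Atiyah}, and
compare \cite[Section~7]{First}. The two elementary dimension estimates to
which we apply the criterion are taken from \cite{FRW} and reproved here.

The examples for the lower bounds in \cite{FRW} are cut out of approximations
to $BG$ by the affine Lefschetz hyperplane theorem. Their analysis uses a
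Lefschetz principle, non-vanishing theorems for the cohomology of $BG$ and, in
the Azumaya case, equivariant Gysin maps together with a local study of
varieties of matrix tuples. We need none of these. Our examples are written
down from a grading of $A$ and a line bundle $L$; for
Theorem~\ref{thm.azumaya}(b) the example is $\End_R(R^{s-1}\oplus L)$. We do
keep two ideas from \cite{FRW}: generating $r$-tuples up to automorphism depend
on only $rn-\dim G$ parameters, and common eigenvectors give the right
obstruction for matrix algebras. The idea of testing a non-unipotent group on
a subgroup $\Gm$ or $\mu_e$, using powers of the first Chern class of a line
bundle, appears in the work of First, M.~Florence and Z.~Rosengarten \cite{FFR}
on versal torsors. For related Chow ring obstructions to generating modules,
see \cite{FLMS}.

After fixing notation in Section~\ref{sect.notation}, we prove
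Theorem~\ref{thm.upper} in Section~\ref{sect.upper} and
Theorem~\ref{thm.azumaya}(a) in Section~\ref{sect.azumaya-a}.
Section~\ref{sect.noetherian}, on which nothing else depends, removes the
finite type hypothesis from both. The examples are constructed in
Section~\ref{sect.graded} and used in Sections~\ref{sect.lower}
and~\ref{sect.azumaya-b} to prove Theorems~\ref{thm.lower}
and~\ref{thm.azumaya}(b).

\begin{remark}
As in \cite{FRW}, the algebra in Theorems~\ref{thm.upper} and~\ref{thm.lower}
may be a \emph{multialgebra}, that is, a module with an arbitrary family of
multilinear operations, such as a unit or an involution. The proofs are the
same.
\end{remark}

\begin{remark}
Lower bounds in positive characteristic and upper bounds over noetherian rings
are left open in \cite[Remarks~1.7 and~1.8]{FRW}. Our extensions have two
limitations. Theorem~\ref{thm.lower} says nothing when $G$ is unipotent but the
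automorphism group \emph{scheme} is not, which can happen only in positive
characteristic. Section~\ref{sect.noetherian} still requires an infinite base
field.
\end{remark}

\section{Notational conventions}\label{sect.notation}

We write $\kappa(\pp)$ for the residue field of a prime $\pp$ of $R$, and
$W_\pp$ for the fibre over $\pp$ of an $R$-scheme $W$. The empty set has
dimension $-\infty$.

A \emph{monomial} is an expression built from variables by means of the algebra
operations. The subalgebra generated by a tuple $b=(b_1,\dots,b_r)$ is the
linear span of the values $w(b)$ of all monomials $w$ in $r$ variables.

Identify $A^r$ with $\A_k^{rn}$ by choosing a basis of $A$. Let $Z_r$ be the
closed subscheme defined by the equations $\det(w_1(a),\dots,w_n(a))=0$, for
all monomials $w_1,\dots,w_n$. For any field $K\supset k$, the set $Z_r(K)$
consists of the $r$-tuples that do not generate $A\otimes_kK$. We put
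\[
c_A(r)=rn-\dim Z_r .
\]

An $R$-form $B$ of $A$ is a finitely generated $R$-module, by faithfully flat
descent. Moreover, for each prime $\pp$ of $R$ there is an algebraically closed
field $K\supset\kappa(\pp)$ such that
\begin{equation}\label{e.fibre}
B\otimes_RK\cong A\otimes_kK .
\end{equation}
Indeed, if $S$ is as in the definition of a form, take an algebraic closure of
the residue field of a prime of $S$ above $\pp$.

\section{Proof of Theorem~\ref{thm.upper}}\label{sect.upper}

We begin with the criterion mentioned in the introduction.

\begin{proposition}\label{prop.criterion}
Let $k$ be infinite and let $B$ be a form of $A$ over a finite type $k$-ring
$R$ of Krull dimension $d$. If $c_A(r)>d$, then $\gen_R(B)\le r$.
\end{proposition}

\begin{proof}
Let $\beta_1,\dots,\beta_q$ span $B$ over $R$. Take $N=rq$ variables
$t=(t_{ij})$ and put
\[
b_i(t)=t_{i1}\beta_1+\dots+t_{iq}\beta_q\in B[t],\qquad i=1,\dots,r .
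\]
Let $M$ be the quotient of the $R[t]$-module $B[t]$ by the $R[t]$-subalgebra
that these elements generate. Since that subalgebra is spanned by monomials,
for every ring homomorphism $R[t]\to R'$ we have
\begin{equation}\label{e.specialize}
M\otimes_{R[t]}R'=0\iff
\text{the images of $b_1(t),\dots,b_r(t)$ generate $B\otimes_RR'$.}
\end{equation}

The module $M$ is finitely generated, so its support is
$W=\Spec(R[t]/\Ann M)\subset\A^N_R$. Let $\pp$ and $K$ be as in
\eqref{e.fibre}. By Nakayama's lemma and \eqref{e.specialize}, $W_\pp(K)$ is
the preimage of $Z_r(K)$ under the map
\[
K^N\longrightarrow(B\otimes_RK)^r\cong(A\otimes_kK)^r,\qquad
\tau\longmapsto(b_1(\tau),\dots,b_r(\tau)).
\]
This map is linear and surjective. Hence
\begin{equation}\label{e.small}
\dim W_\pp=N-c_A(r)<N-d\qquad\text{for every }\pp\in\Spec R .
\end{equation}

It follows that $\dim W<N$, so the $N$ elements $t_{ij}$ are algebraically
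dependent in the finite type $k$-ring $R[t]/\Ann M$. In other words, $fM=0$ for
some nonzero $f\in k[t]$. As $k$ is infinite, there is $\tau\in k^N$ with
$f(\tau)\ne0$. The specialization of $M$ at $t=\tau$ is killed by the unit
$f(\tau)$, so it vanishes. By \eqref{e.specialize}, the elements
$b_1(\tau),\dots,b_r(\tau)$ generate $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
An $r$-tuple that fails to generate $\Abar$ lies in a linear subspace of
dimension $\nmax$. Such subspaces form a Grassmannian of dimension
$\nmax(n-\nmax)$. Thus $\dim Z_r\le\nmax(n-\nmax)+r\nmax$, that is,
\[
c_A(r)\ge(r-\nmax)(n-\nmax).
\]
For $r=\Floor{d/(n-\nmax)}+\nmax+1$ the right side exceeds $d$, and
Proposition~\ref{prop.criterion} applies.
\end{proof}

\section{The upper bound for Azumaya algebras}\label{sect.azumaya-a}

\begin{proof}[Proof of Theorem~\ref{thm.azumaya}(a)]
Take $A=\Mat_s(k)$ and $r=\Floor{d/(s-1)}+2$. By Burnside's theorem \cite{Lam},
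matrices that fail to generate $\Mat_s(\kbar)$ have a common invariant subspace
of some dimension $i$ with $0<i<s$. Preserving a given subspace of dimension
$i$ imposes $ri(s-i)$ independent linear conditions on an $r$-tuple of
matrices, and the subspace varies in a Grassmannian of dimension $i(s-i)$.
Therefore
\[
c_A(r)\ge\min_{0<i<s}(r-1)\,i(s-i)=(r-1)(s-1)>d,
\]
and Proposition~\ref{prop.criterion} applies.
\end{proof}

\section{Upper bounds over noetherian rings}\label{sect.noetherian}

The finite type hypothesis entered only in the last paragraph of the proof of
Proposition~\ref{prop.criterion}. That paragraph can be replaced by an
induction modelled on Forster's \cite{Forster}. For a related avoidance
theorem, see \cite[Theorem~2.1]{GLL}.

\begin{lemma}\label{lem.avoid}
Let $k$ be infinite, let $R$ be a noetherian $k$-ring of finite Krull
dimension, and let $W\subset\A^N_R$ be closed. Suppose that
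\[
\delta(W):=\max_{\pp\in\Spec R}\bigl(\Kdim R/\pp+\dim W_\pp\bigr)<N .
\]
Then $W$ is disjoint from the section $t=\tau$ for some $\tau\in k^N$.
\end{lemma}

\begin{proof}
We use induction on $N$. We may assume $W\neq\emptyset$, which forces $N\ge1$.
For $0\le j\le N$, the set $E_j=\{\pp:\dim W_\pp=j\}$ is constructible
\cite[Tag~05F9]{Stacks}, so it has finitely many minimal elements. A prime
attaining the maximum $\delta(W)$ is minimal in the set $E_j$ containing it.
Thus only finitely many primes attain the maximum.

The fibres of $W$ over these primes have finitely many irreducible components,
and each component lies in at most one of the hyperplanes $t_N=\lambda$ with
$\lambda\in k$. Choose $\tau_N\in k$ such that $t_N=\tau_N$ contains none of
them, and let $W'\subset\A^{N-1}_R$ be the intersection of $W$ with this
hyperplane. Then $\dim W'_\pp\le\dim W_\pp$ for all $\pp$, with strict
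inequality where the maximum is attained. Hence $\delta(W')<N-1$, and the
induction hypothesis supplies $\tau_1,\dots,\tau_{N-1}$.
\end{proof}

\begin{theorem}
Proposition~\ref{prop.criterion}, Theorem~\ref{thm.upper} and
Theorem~\ref{thm.azumaya}(a) hold for all noetherian $k$-rings $R$ of Krull
dimension $d$.
\end{theorem}

\begin{proof}
The proof of \eqref{e.small} is unchanged, and it gives $\delta(W)<N$. For
$\tau$ as in Lemma~\ref{lem.avoid}, the specialization of $M$ at $t=\tau$ has
empty support, so it vanishes. Now \eqref{e.specialize} gives the proposition,
and the two theorems follow as before.
\end{proof}

\section{Forms attached to gradings}\label{sect.graded}

\subsection*{Chow rings}
For a smooth variety $X$, let $\CH^*(X)$ be its Chow ring. Besides
functoriality and the Whitney formula for Chern classes, we use the following
standard facts.
\begin{enumerate}
\item[(C1)] Pullback along a Zariski locally trivial fibration in affine spaces
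is an isomorphism of Chow rings \cite[Theorem~57.13]{EKM}.
\item[(C2)] The complement of the zero section in a line bundle $L$ over $X$
has Chow ring $\CH^*(X)/(c_1(L))$ \cite[Example~2.6.3]{Fulton}.
\item[(C3)] Let $\PP(E)$ be the bundle of lines in a vector bundle $E$ of rank
$s$ over $X$, and let $h=c_1(\OO(1))$. Then $1,h,\dots,h^{s-1}$ is a basis of
$\CH^*(\PP(E))$ over $\CH^*(X)$ \cite[Theorem~3.3]{Fulton}.
\item[(C4)] Let $k=\kbar$, and let $C$ and $Y$ be closed subvarieties of a
homogeneous $\GL_q$-variety $F$, with $\dim C+\dim Y<\dim F$. A general
translate of $C$ is disjoint from $Y$ \cite[Theorem~2]{Kleiman}. Every
translate of $C$ is rationally equivalent to $C$, because $\GL_q$ is open in an
affine space \cite[Example~10.1.7]{Fulton}.
\end{enumerate}

\subsection*{The base rings}
Our base varieties are Jouanolou's affine model of projective space
\cite{Jouanolou} and its standard analogue for $\mu_e$; compare \cite{Totaro}
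and \cite[Section~5]{FFR}. Fix $m\ge0$ and an integer $e$ that is either $0$,
or at least $2$ and invertible in $k$. Put $D=\Gm$ in the first case and
$D=\mu_e$ in the second. Grade the ring
\[
S=k[u_0,\dots,u_m,v_0,\dots,v_m]/(u_0v_0+\dots+u_mv_m-1)
\]
by $\ZZ/e\ZZ$, with $\deg u_j=1$ and $\deg v_j=-1$. Equivalently, let $D$ act
on the smooth quadric $T=\Spec S$ by
$\lambda\cdot(u,v)=(\lambda u,\lambda^{-1}v)$. Set
\[
R=S_0,\qquad X=\Spec R,\qquad L=S_1 .
\]
The open sets $u_jv_j\neq0$ cover $X$. Over the $j$th of them $u_j$ is a unit,
so $S_i$ is free with basis $u_j^i$. It follows that $L$ is a line bundle, that
$S_i\cong L^{\otimes i}$, that multiplication $S_i\otimes_RS\to S$ is
bijective, and that $T\to X$ is a $D$-torsor. In particular $S$ is faithfully
flat over $R$, and $X$ is a smooth variety, of dimension $2m$ if $e=0$ and
$2m+1$ otherwise.

\begin{lemma}\label{lem.chow}
$\CH^*(X)=\ZZ[x]/(ex,x^{m+1})$, where $x=c_1(L)$.
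\end{lemma}

\begin{proof}
Let $e=0$. The generators $u_0,\dots,u_m$ of $L$ define a morphism $X\to\PP^m$
that pulls $\OO(1)$ back to $L$. Over the chart $u_j\ne0$ we can normalize
$u_j=1$ and solve for $v_j$, so this morphism is locally trivial with fibre
$\A^m$. Now apply (C1). For $e\ge2$, the variety $T/\mu_e$ is the complement of
the zero section in the line bundle $L^{\otimes(-e)}$ over $T/\Gm$, and we apply
(C2).
\end{proof}

\subsection*{The forms}
An action of $D$ on $A$ by automorphisms amounts to a grading
$A=\bigoplus_{i\in\ZZ/e\ZZ}A_i$, where $\lambda\in D$ acts on $A_i$ as
$\lambda^i$. Given such a grading, define the $R$-subalgebra
\begin{equation}\label{e.form}
B=\bigoplus_iA_i\otimes_kS_i\ \subset\ A\otimes_kS .
\end{equation}
The natural map $B\otimes_RS\to A\otimes_kS$ is an isomorphism, so $B$ is an
$R$-form of $A$. Its elements are the $D$-equivariant morphisms $T\to A$.

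\begin{remark}\label{rem.pad}
The number of generators cannot increase under base change. It is therefore
unchanged when we adjoin polynomial variables to the base ring, since these can
be specialized to $0$. So in Theorems~\ref{thm.lower} and~\ref{thm.azumaya}(b)
it is enough to find examples with $\Kdim R\le d$.
\end{remark}

\section{Forms requiring many generators}\label{sect.lower}

Theorem~\ref{thm.lower} will follow from the next proposition, in which $m$,
$e$, $D$ and $R$ are as in Section~\ref{sect.graded}.

\begin{proposition}\label{prop.obstruction}
Let $k=\kbar$, let $D\subset\Gamma\subset G$ be closed subgroups, and let $B$
be the form \eqref{e.form}. Let $V$ be a representation of $\Gamma$ on which
$D$ has weights $i_1,\dots,i_l\in\ZZ/e\ZZ$. Suppose that
$P(i_1,\dots,i_l)\neq0$ for some homogeneous symmetric polynomial
$P\in\ZZ[z_1,\dots,z_l]$ of degree $m$. Then
\[
n\cdot\gen_R(B)\ge m+\dim\Gamma .
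\]
\end{proposition}

\begin{proof}
Let $b=(b_1,\dots,b_r)$ generate $B$, and choose monomials $w_1,\dots,w_q$ whose
values at $b$ span $B$ over $R$. They define a $\Gamma$-equivariant morphism
$w\colon A^r\to A^q$. Let $\Sigma\subset A^q$ be the open set of tuples that
span $A$, that is, of $n\times q$ matrices of rank $n$, and put
$U=w^{-1}(\Sigma)$. The elements $w_j(b)$ span $A\otimes_kS$ over $S$, so $b$ is
a $D$-equivariant morphism $T\to U$.

The group $\Gamma$ acts freely on $\Sigma$ from the left, and $\GL_q$ acts
transitively from the right. The quotient $F=\Sigma/\Gamma$ is the coset
variety of the subgroup
$\left[\begin{smallmatrix}\Gamma&0\\ *&*\end{smallmatrix}\right]$ of $\GL_q$,
and $\pi\colon\Sigma\to F$ is a $\Gamma$-torsor. (This torsor is also used in
\cite{First}.) The composite
\[
T\xrightarrow{\ b\ }U\xrightarrow{\ w\ }\Sigma\xrightarrow{\ \pi\ }F
\]
is $D$-invariant, so it descends to a morphism $f\colon X\to F$. The image of
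$f$ lies in the closure $Y$ of $\pi(w(U))$. Since $\pi\circ w$ is constant on
the $\Gamma$-orbits in $U$, and these have dimension $\dim\Gamma$,
\[
\dim Y\le rn-\dim\Gamma .
\]

It remains to show that $m\le\dim Y$. The vector bundle
$(\Sigma\times V)/\Gamma$ over $F$ pulls back under $f$ to
$(T\times V)/D=L^{\otimes i_1}\oplus\dots\oplus L^{\otimes i_l}$. Evaluating $P$
on its Chern roots gives a class $\alpha\in\CH^m(F)$ with
\[
f^*\alpha=P(i_1,\dots,i_l)\,x^m\neq0,
\]
by Lemma~\ref{lem.chow}. If $m>\dim Y$, then by (C4) the class $\alpha$ is
represented by a cycle disjoint from $Y$. It then vanishes on an open set
containing $f(X)$, so $f^*\alpha=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Assume first that $k=\kbar$. We choose the data for
Proposition~\ref{prop.obstruction} using basic facts on linear algebraic groups
\cite{Borel}.

\smallskip
\emph{Case 1: $\dim Z(H)>0$.} The torus $H/[H,H]$ is nontrivial, so $G^\circ$
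has a nontrivial character $V$. This character is nontrivial on a maximal
torus, hence on some subgroup $D\cong\Gm$. Take $\Gamma=G^\circ$,
$m=\Floor{d/2}$ and $P=z_1^m$.

\smallskip
\emph{Case 2: $\dim H>0$ and $\dim Z(H)=0$.} The group $G^\circ$ contains a
subgroup $D\cong\Gm$, whose weights on $V=A$ are integers, not all zero. Take
$\Gamma=G^\circ$, $m=2\Floor{d/4}$ and $P=(z_1^2+\dots+z_n^2)^{m/2}$.

\smallskip
\emph{Case 3: $\dim H=0$.} Here $G^\circ$ is unipotent. As $G$ is not, it
contains a semisimple element $g\ne1$. The group $D=\langle g\rangle$ consists
of semisimple elements, so it meets $G^\circ$ trivially. It is therefore
finite, and $D\cong\mu_e$ with $e\ge2$ invertible in $k$. Take
$\Gamma=G^\circ\rtimes D$, let $V$ be the character $\Gamma\to D\cong\mu_e$,
which has weight $1$, and put $m=\Floor{(d-1)/2}$ and $P=z_1^m$.

\smallskip
In each case $\Kdim R\le d$, $\dim\Gamma=\dim G$ and $2m>d-\rho$.
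Proposition~\ref{prop.obstruction} gives
\begin{equation}\label{e.lower}
\gen_R(B)\ge\frac{m+\dim G}{n}>\frac{d+2\dim G-\rho}{2n}.
\end{equation}

For general $k$, the grading of $\Abar$ just chosen is defined over a finite
extension $k'$ of $k$. Carrying out the construction of
Section~\ref{sect.graded} over $k'$ gives a form of $A$ over a ring of Krull
dimension at most $d$ that is of finite type over $k'$, hence over $k$. This
form satisfies \eqref{e.lower}, because its base change from $k'$ to $\kbar$
does. Remark~\ref{rem.pad} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm.azumaya}(b)}\label{sect.azumaya-b}

Put $r=\Floor{d/(2(s-1))}+1$. Take $R$, $X$ and $L$ as in
Section~\ref{sect.graded}, with $e=0$ and $m=(r-1)(s-1)$, so that
$\Kdim R=2m\le d$. Let
\[
E=R^{s-1}\oplus L,\qquad B=\End_R(E).
\]
By Remark~\ref{rem.pad}, it suffices to show that no $r$ elements
$b_1,\dots,b_r$ generate $B$. For $r=1$ this holds because $B$ is not
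commutative, so assume $r\ge2$.

On $\PP(E)$ there is an exact sequence
\[
0\longrightarrow\OO\longrightarrow E\otimes\OO(1)\longrightarrow Q
\longrightarrow0,\qquad
Q=\mathcal{H}om\bigl(\OO(-1),E/\OO(-1)\bigr).
\]
Writing $h=c_1(\OO(1))$ and $y=h+x$, we get $c(Q)=(1+h)^{s-1}(1+y)$. Since $Q$
has rank $s-1$, the terms of degrees $s$ and $s-1$ give
\[
h^{s-1}y=0\qquad\text{and}\qquad c_{s-1}(Q)=h^{s-2}\bigl(h+(s-1)y\bigr).
\]
Our assumptions $r\ge2$ and $s\ge3$ imply $r(s-2)\ge s-1$, so
$h^{r(s-2)}y=0$. The top Chern class of $Q^{\oplus r}$ is therefore
\[
h^{r(s-2)}\bigl(h+(s-1)y\bigr)^r=h^{r(s-1)}=(y-x)^mh^{s-1}=(-x)^mh^{s-1}.
\]
This is nonzero by (C3) and Lemma~\ref{lem.chow}. By the Whitney formula,
$Q^{\oplus r}$ has no nowhere vanishing section.

Each $b_i$ defines a section of $Q$, namely the composite
$\OO(-1)\to E\xrightarrow{b_i}E\to E/\OO(-1)$, which vanishes exactly at the
lines that $b_i$ preserves. These $r$ sections have a common zero in
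$\PP(E)(\kbar)$. Thus at some $\kbar$-point of $X$ the elements
$b_1,\dots,b_r$ have a common eigenvector. They do not generate the fibre
$\Mat_s(\kbar)$ of $B$ at that point, so they do not generate $B$. \qed

\end{document}
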